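# Dynamic Weighted Set Cover for Disks and Squares with Near-Square-Root Update Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider minimum-weight set cover in the plane when both the points and the objects are inserted and deleted. For disks of arbitrary radii, and for axis-aligned squares of arbitrary sizes, we maintain an $O(1)$-approximate cover deterministically in $O(n^{1/2+\delta})$ worst-case time per update, for any constant $\delta>0$. The weights and the coordinates of the points are assumed to be $O(\log n)$-bit integers. In the plane, a constant factor with sublinear update time was previously known for the weighted problem only for unit squares. For unweighted disks, Chan and He [SoCG 2021] obtained $O(n^{12/13+\delta})$ randomized amortized time and maintained only the size of a solution. Any exponent below $1/2$ would give a truly subcubic algorithm for online matrix–vector multiplication.

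## 1 Introduction

Geometry often makes set cover easier to approximate. It also allows a set with many elements to be inserted without listing them. This raises the question of whether the good static approximation factors can be kept, in sublinear time per update, while the instance changes. We answer this question for weighted disks and squares.

**Static geometric set cover.** The input is a set $X$ of points and a set $S$ of objects, each object $s$ having a weight $w(s)>0$. We seek a subset of $S$ of minimum total weight that covers $X$. Denote this weight by $\mathrm{OPT}(X)$, or just $\mathrm{OPT}$. For unweighted disks, local search gives a PTAS [19]. For weighted disks and squares, Varadarajan's quasi-uniform sampling [22], as refined by Chan, Grant, Könemann, and Sharpe [5], gives a constant factor. For disks, this can be achieved in near-linear time [6].

**Dynamic geometric set cover.** Agarwal et al. [1] introduced the fully dynamic problem and treated intervals and unit squares. Chan and He [7] maintained an $O(1)$-approximation for arbitrary squares in $O(n^{2/3+\delta})$ time per update. For disks, and more generally 3D halfspaces, they maintained the *value* of an $O(1)$-approximation in $O(n^{12/13+\delta})$ time. They left open whether a solution can be reported in time $O(n^{\alpha}+\mathrm{OPT})$ for some $\alpha<1$. Chan, He, Suri, and Xue [8] then obtained $O(n^{1/2+\delta})$ for squares and $O(n^{17/23+\delta})$ for halfplanes. These four bounds are randomized, amortized, and for unit weights.

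For polynomially bounded integer weights, the paper [8] gave constant-factor structures for intervals and for unit squares. Khan et al. [16] obtained polylogarithmic factors for boxes when only the points change. Dallant and Iacono [12] showed that weighted squares need $n^{1/2-o(1)}$ time per operation unless online matrix–vector multiplication (OMv) [15] has a truly subcubic algorithm. They listed no upper bound for that problem.

**New results.** We maintain an $O(1)$-approximate minimum-weight cover by arbitrary disks, or by arbitrary axis-aligned squares, in $O(n^{1/2+\delta})$ time per update (Theorem 8). The algorithm is deterministic and the bound is worst-case. After each update it gives the weight of its cover, or states that no cover exists. The cover can then be listed in constant time per object.

For unweighted disks, this lowers the exponent from $12/13$ to $1/2$ and answers the reporting question of [7], under the assumption on coordinates below. For weighted squares, it matches the exponent in the bound of Dallant and Iacono. Section 7 carries their reduction over to disks.

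**Remarks.** Throughout, $n$ bounds the number of points and objects present at any time. Weights are integers in $[1,n^{O(1)}]$, as in [8]. Points lie in the grid $\{0,\dots,U-1\}^2$ with $U=n^{O(1)}$, and objects may have arbitrary real parameters. The grid assumption agrees with the model of [12], but the final algorithms of [7] do not need it. We do not treat general 3D halfspaces.

The approximation factor is a large constant that depends on $\delta$ and on $\log U/\log n$. As in [1, 7, 8], a cover is a multiset, and its weight counts repetitions. Several fine-grained hypotheses have recently been refuted [2], so we state the connection with OMv only as a reduction. Nothing below relies on a conjecture.

**Techniques.** The unweighted algorithms of [7] distinguish small from large $\mathrm{OPT}$. This fails with weights, since a solution may mix a few expensive objects with many cheap ones. Our starting point is instead an observation from [7]: inside a quadtree cell, four of the long squares suffice to cover what all of them cover. From [8] we take the use of weight classes and of dynamic programming on a tree of constant height. Three further ideas are needed.

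1. Four long objects no longer suffice for disks or with weights. In Section 3 we maintain a short list of objects at each quadtree node, so that some $O(1)$-approximate solution passes only $O(1)$ objects from any node to any one child. Few lists change per update. The way we dissolve and rebuild clusters of objects is reminiscent of Chan's dynamic convex hull structure [3].
2. The choices made for different children interact, because an object is paid for only once. In Section 4 we make these choices together by a small linear program.
3. A long object can affect the subproblems at $\Omega(n)$ nodes. Standard range searching would cut each subproblem into many canonical pieces and lose a large approximation factor. In Section 5 we show that, for points in disjoint boxes, a range can be cut into $O(1)$ pieces *per box*, with few exceptional boxes. The proof builds on low-crossing spanning paths [11], test sets [17], and the use of intersection-sensitive cuttings over disjoint cells in Chan's optimal partition trees [4].

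## 2 Review of Geometric Tools

An *object* is a closed disk throughout, or a closed axis-aligned square throughout. We write $\bigcup E$ for the union of the objects in $E$, and $w(E)$ for their total weight. Algebraic predicates of constant complexity take constant time. We use the following known results.

**Fact A (planar support [21]).** For every finite family of objects, there is a planar graph on the family such that, for every point $p$, the members containing $p$ induce a connected subgraph.

The family may be degenerate or contain repetitions: fix one point in each face of the arrangement, and enlarge the objects by tiny generic amounts.

**Fact B (rounding [5]).** Given weighted objects and numbers $x_s\ge0$, we can find, in deterministic polynomial time, a subset of weight $O(\sum_s w(s)x_s)$ that covers every point $p$ with $\sum_{s\ni p}x_s\ge1$.

**Fact C (nets [14, 18]).** Let $\varepsilon>0$ be a constant. Given planar regions of constant description complexity with a probability distribution on them, we can find $O(1)$ of the regions that cover every point lying in regions of total probability at least $\varepsilon$. The time is deterministic and polynomial, with exponent independent of $\varepsilon$.

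**Fact D (cuttings).**

1. [9] Given $N$ hyperplanes in $\mathbb R^4$ and $1\le K\le N$, we can divide a cube into $O(K^4)$ simplices, the interior of each crossed by at most $N/K$ hyperplanes, in deterministic time $O(NK^{O(1)})$.
2. [10, 13] Suppose that $\mu$ circles in general position have $\chi$ crossing points in a box $\Gamma$, and let $1\le t\le\mu$. In deterministic polynomial time we can divide $\Gamma$ into $O(t+\chi t^2/\mu^2)$ connected cells of constant complexity, each crossed by at most $\mu/t$ circles.

The second bound is the expected size, inside $\Gamma$, of the vertical decomposition of a sample of the circles taken at rate $t/\mu$.

**Parameters.** Let $\eta>0$ be a small constant. Put $m=\lceil n^\eta\rceil$, and let $r$ be the smallest power of $4$ that is at least $n^{\eta^2}$. Constant *factors* may depend on $\eta$ and on the polynomial bounds on the input. Constants hidden in the *exponents* of $r^{O(1)}$, $m^{O(1)}$, and $n^{O(\eta)}$ are absolute. We assume that $n$ is large, so constant and polylogarithmic factors are at most $r$.

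Round $U$ up to $(\sqrt r)^L$ for an integer $L\ge1$; then $L=O(1)$. Divide $[0,U)^2$ recursively into $r$ congruent half-open boxes. This gives a tree of height $L$, in which node $v$ has a box $\Gamma_v$ and each leaf box contains exactly one grid point. Only nodes that hold data are stored. A node counts as its own ancestor and descendant.

## 3 Reducing to Short Lists

### 3.1 Dummy Objects

For a node $u$, let the *dummy* $D_u$ be the smallest object containing $\Gamma_u$. Among nodes of the same depth, each dummy meets at most 9 boxes, and each box meets at most 9 dummies. We apply Fact A to real objects and dummies together.

**Lemma 1.** Let $V$ be a set of nodes of the same depth, and let $E$ be a set of objects. There are sets $F_u,P_u\subseteq E$ for $u\in V$ such that

- $F_u\cup P_u$ covers $\Gamma_u\cap\bigcup E$;
- $|F_u|\le45$; and
- each object belongs to at most 45 of the sets $P_u$.

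*Proof.* Take a planar support of $E\cup\{D_u:u\in V\}$, and orient it with outdegree at most 5. Consider an edge between $s\in E$ and a dummy $D$, and a node $u\in V$ whose box meets $D$. Put $s$ in $F_u$ if the edge leaves $D$, and in $P_u$ if it leaves $s$. Both numerical bounds follow.

Let $p\in\Gamma_u\cap\bigcup E$. The members containing $p$ induce a connected graph that includes a dummy and an object of $E$. Some edge therefore joins a dummy containing $p$ to an object $s\in E$ containing $p$, and this $s$ lies in $F_u\cup P_u$. ∎

Put $B=\lceil r^{1/L}\rceil$. A *cluster* at an internal node $v$ consists of $B$ objects called *wards*, at most 11 other objects called *guards*, and at most 99 children of $v$ called *targets*. We require that, inside $\Gamma_v$, every ward is covered by the guards together with the boxes of the targets.

**Lemma 2.** Among any $M:=r+rB(2r)^{11}$ objects, we can find a cluster at $v$ in $r^{O(1)}$ time.

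*Proof.* Let $\mathcal D$ be the set of the $r$ dummies of the children of $v$. For any set $E$ of $r$ objects, a planar support of $E\cup\mathcal D$ has degree sum less than $12r$. Hence some $s\in E$ has at most 11 neighbors. Every point of $s\cap\Gamma_v$ also lies in a dummy, so by connectivity it lies in a neighbor of $s$.

Now count the pairs $(E',s)$ in which $E'$ consists of $r-1$ of the given objects, $s$ is another given object, and $s\cap\Gamma_v$ is covered by at most 11 members of $E'\cup\mathcal D$. There are at least $\binom Mr$ such pairs. Some $E'$ thus occurs in at least $(M-r+1)/r\ge B(2r)^{11}$ of them. The set $E'\cup\mathcal D$ has at most $(2r)^{11}$ subsets of size at most 11, so one subset works for $B$ objects $s$.

These $B$ objects are the wards. The real objects in the subset are the guards, and the children met by its dummies are the targets. We find a cluster by trying all sets of at most 11 objects and dummies. ∎

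### 3.2 Maintaining Guards

**Data structures.** Weight class $j$ consists of the objects with weight in $[2^j,2^{j+1})$. Each node $v$ has a set $S_{v,j}$ of class-$j$ objects. At the root this is the whole class.

At an internal node $v$, we organize $S_{v,j}$ into *layers* $H_0\supseteq H_1\supseteq\cdots$, starting from $H_0=S_{v,j}$:

- $H_i$ is partitioned into clusters at $v$ and a *pool* of fewer than $M$ objects.
- $H_{i+1}$ is the set of guards of these clusters.

For a child $u$, the set $S_{u,j}$ consists of the wards of all the clusters, in any layer, that have $u$ as a target. Since $|H_{i+1}|\le 11|H_i|/B$, there are $O(1)$ nonempty layers.

Let $G_v$ be the union of the pools over all layers and classes, so that $|G_v|\le r^{O(1)}$. At a leaf $v$, let $G_v$ consist of one lightest object of $\bigcup_jS_{v,j}$ that contains the grid point of $v$, if there is one. A heap maintains this object.

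**Updates.** An object inserted into $H_i$ enters the pool. An object deleted from the pool is simply removed. If a deleted object belongs to a cluster, we dissolve the cluster and move its other members to the pool. Then, while the pool has at least $M$ objects, we extract a cluster by Lemma 2. At most two extractions are needed, as $B\ge11$.

One update to $H_i$ thus causes at most 33 updates to $H_{i+1}$, and $O(B)$ updates to the sets of the children. Over all layers, one update to $S_{v,j}$ causes $O(B)$ updates at the children. One update to $S$ therefore causes $O(B^L)=O(r)$ updates in the whole tree, each taking $r^{O(1)}$ time.

**Analysis.** We claim that for each $s\in S_{v,j}$, the grid points of $s\cap\Gamma_v$ are covered by $O(1)$ regions $s'\cap\Gamma_a$, where $a$ is a descendant of $v$, $s'\in G_a$, and $w(s')<2^{j+1}$.

This is clear at a leaf. At an internal node, use induction on the height and then on the layers, from last to first. An object in a pool covers itself, and a guard belongs to the next layer. For a ward, apply the claim to its at most 11 guards in the next layer, and to the ward itself at its at most 99 targets. Both inductions have constant length. This proves:

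**Lemma 3.** In $r^{O(1)}$ worst-case time per update to $S$, we can maintain lists $G_v\subseteq S$ of size $r^{O(1)}$ with the following property. For every $s\in S$, the grid points of $s$ are covered by $O(1)$ regions $s'\cap\Gamma_a$ with $s'\in G_a$ and $w(s')\le2w(s)$.

### 3.3 Passing Few Objects to Each Child

A solution may still use many objects of $G_a$ inside one child of $a$. We deal with this by copying $G_a$ to a few descendants.

Call a descendant $u$ of $a$ *critical for $a$* if $u=a$, or if $G_a$ has 46 objects each of which contains a point of $\Gamma_u$ lying in none of the other 45. If $u$ is not critical for $a$, then every $E\subseteq G_a$ has at most 45 members that cover $\Gamma_u\cap\bigcup E$. Indeed, any inclusion-minimal such subfamily has at most 45 members.

Fix 46 objects, and apply Lemma 1 to them and to the nodes of one depth that they make critical. At each such node, $F_u\cup P_u$ must contain all 46 objects, so $P_u\neq\emptyset$. There are therefore at most $45\cdot46$ such nodes. It follows that only $r^{O(1)}$ nodes are critical for $a$. They form a subtree rooted at $a$, and a top-down search finds them in $r^{O(1)}$ time. Define

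$$C_u=\{s: s\in G_a\text{ for some }a\text{ for which }u\text{ is critical}\}.$$

Then $|C_u|\le r^{O(1)}$, and a change to one list $G_a$ changes $r^{O(1)}$ lists $C_u$.

For a set $Z$ of grid points, we now define a cost $f(v,Z)$. If $Z\cap\Gamma_v=\emptyset$, it is $0$. Otherwise, at a leaf, it is the least weight of an object of $C_v$ containing the grid point of $v$, or $\infty$ if there is none. At an internal node,

$$f(v,Z)=\min_{E\subseteq C_v}\Big(w(E)+\sum_{u\text{ child of }v}\ \min_{F\subseteq E,\ |F|\le45L}f\big(u,\,Z\setminus\textstyle\bigcup F\big)\Big).\tag{1}$$

The cost is monotone in $Z$. It depends only on $Z\cap\Gamma_v$ and on the lists in the subtree of $v$.

**Lemma 4.** In $r^{O(1)}$ worst-case time per update to $S$, we can maintain lists $C_v\subseteq S$ of size $r^{O(1)}$ such that $f(\mathrm{root},Z)=O(\mathrm{OPT}(Z))$ for every set $Z$ of grid points.

*Proof.* Only the inequality remains, and we may assume that $Z$ can be covered. Apply Lemma 3 to an optimal cover. We get sets $O_a\subseteq G_a$ with $\sum_aw(O_a)=O(\mathrm{OPT}(Z))$, such that each point of $Z$ lies in $\Gamma_a\cap\bigcup O_a$ for some $a$.

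Fix $a$, put $E^a_a=O_a$, and proceed down the subtree of $a$. At an internal node $v$, apply Lemma 1 to $E^a_v$ and the children of $v$. For each child $u$:

- If $u$ is critical for $a$, put $F^a_u=F_u$ and $E^a_u=P_u$.
- Otherwise, let $F^a_u$ be at most 45 members of $E^a_v$ that cover $\Gamma_u\cap\bigcup E^a_v$, and put $E^a_u=\emptyset$.

In both cases $E^a_u\subseteq C_u$, and $F^a_u\cup E^a_u$ covers $\Gamma_u\cap\bigcup E^a_v$. The total weight of the sets $E^a_v$ grows by a factor of at most 45 per level.

Let $E^*_v=\bigcup_aE^a_v$ and $F^*_u=\bigcup_aF^a_u$. Then $|F^*_u|\le45L$, and $F^*_u\subseteq E^*_v$ when $v$ is the parent of $u$. Every point of $Z$ is covered by $F^*_u$ for some node $u$ on its root-to-leaf path, or by the set $E^*$ of its leaf. Using these sets in (1) gives

$$f(\mathrm{root},Z)\le\sum_vw(E^*_v)=O(\mathrm{OPT}(Z)).\qquad\blacksquare$$

## 4 Combining Covers of the Children

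We next approximate one step of recurrence (1). The states of our dynamic program will be regions of constant complexity.

**Trapezoids.** Let $A$ be a set of objects. Its *arcs* are the upper and lower boundaries of its objects, viewed as functions of $x$. Its *breakpoints* are the $x$-coordinates of arc endpoints and of isolated intersections of two arcs. A *trapezoid* of $A$ is a set of the form

$$\{(x,y):x\in I,\ \varphi(x)<y<\psi(x)\}\quad\text{or}\quad\{(x,\varphi(x)):x\in I\}.$$

Here $I$ is a breakpoint, or an open interval whose ends are breakpoints or infinite. The functions $\varphi,\psi$ are arcs defined on $I$; in the first form they may also be $\mp\infty$. The family $\mathcal T(A)$ of trapezoids has size $O(1+|A|^6)$ and includes the whole plane. We need two properties.

- **(T1)** A Boolean combination of $O(1)$ objects and trapezoids of $A$ is a union of $O(1)$ trapezoids of $A$. To see this, cut the plane along the relevant arcs and along vertical lines at the relevant breakpoints.
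- **(T2)** Membership in a trapezoid is determined by the signs of at most six polynomials of the form $c_1(x^2+y^2)+c_2x+c_3y+c_4$. For disks, these describe two vertical lines, two circles, and the horizontal lines through the two centers. For squares, four lines suffice.

**Covers.** An *$\alpha$-cover for $(v,Z)$* is a multiset of objects, taken from the lists in the subtree of $v$, that covers $Z\cap\Gamma_v$ and has weight at most $\alpha f(v,Z)$. If $f(v,Z)=\infty$, we also allow the answer *fail*, which has weight $\infty$. Monotonicity of $f$ gives the following rule.

- **(U)** The union of $\alpha$-covers for $(v,Z_1),\dots,(v,Z_k)$ is a $k\alpha$-cover for $(v,Z_1\cup\dots\cup Z_k)$. The union fails if any part does.

**Lemma 5.** Let $v$ be an internal node, let $A\supseteq C_v$ have size $r^{O(1)}$, and let $\sigma\in\mathcal T(A)$ and $\alpha\ge1$. Suppose that we have an $\alpha$-cover for $(u,Z\cap\sigma')$, with its weight, for every child $u$ and every $\sigma'\in\mathcal T(A)$. Then we can find an $O(\alpha)$-cover for $(v,Z\cap\sigma)$ in $r^{O(1)}$ time. Unless it fails, it consists of a subset of $C_v$ and $O(1)$ of the given covers for each child.

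*Proof.* Let $\omega(u,\sigma')$ denote the given weights. By (T1), there is a constant $\kappa\ge1$ such that $\sigma\setminus\bigcup F$ is a union of at most $\kappa$ trapezoids of $A$ whenever $F\subseteq C_v$ and $|F|\le45L$. Take variables $x_s\ge0$ for $s\in C_v$, and $z_{u,\sigma'}\ge0$ for the covers of finite weight. Solve the linear program

$$
\begin{aligned}
\text{minimize}\quad&\sum_sw(s)x_s+\sum_{u,\sigma'}\omega(u,\sigma')z_{u,\sigma'}\\
\text{subject to}\quad&\sum_{s\ni p}x_s+\sum_{\sigma'\ni p}z_{u,\sigma'}\ge1&&\text{for all children }u\text{ and all }p\in\sigma\cap\Gamma_u,\\
&\sum_{\sigma'}z_{u,\sigma'}\le\kappa&&\text{for all children }u.
\end{aligned}
$$

Here $p$ ranges over all real points of $\sigma\cap\Gamma_u$, so the program does not refer to $Z$. It suffices to take one point in each face of the arrangement formed by the arcs, the vertical lines at breakpoints, and the sides of the boxes. The program thus has size $r^{O(1)}$. In our application its coefficients are $O(\log n)$-bit integers. If it is infeasible, we return *fail*.

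Suppose that $f(v,Z\cap\sigma)$ is finite, and let $E$ and the sets $F_u$ attain the minimum in (1). Set $x=1$ on $E$. For each $u$, set $z_{u,\sigma'}=1$ on at most $\kappa$ trapezoids whose union is $\sigma\setminus\bigcup F_u$. By monotonicity, each of these has $\omega(u,\sigma')\le\alpha f(u,(Z\cap\sigma)\setminus\bigcup F_u)$. Hence the program is feasible, with value at most $\kappa\alpha f(v,Z\cap\sigma)$.

It remains to round an optimal solution. By Fact B, objects of total weight $O(\sum_sw(s)x_s)$ cover all points with $\sum_{s\ni p}x_s\ge1/2$.

Fix a child $u$, and let $\omega_u=\sum_{\sigma'}\omega(u,\sigma')z_{u,\sigma'}$. Call $\sigma'$ *cheap* if $\omega(u,\sigma')\le4\omega_u$. The other trapezoids have total $z$-value at most $1/4$. Every point of $\sigma\cap\Gamma_u$ that is still uncovered therefore lies in cheap trapezoids of total $z$-value at least $1/4$, out of at most $\kappa$.

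By Fact C with $\varepsilon=1/(4\kappa)$, some $O(1)$ cheap trapezoids contain all these points. We add their covers, at a cost of $O(\omega_u)$. The result covers $Z\cap\sigma\cap\Gamma_v$, and its weight is within a constant factor of the value of the program. ∎

## 5 Orders with Few Alternations

The following lemma is the source of the exponent $1/2$.

**Lemma 6.** Let $Y_1,\dots,Y_q$ be nonempty point sets lying in pairwise disjoint boxes, with $N$ points in total. Let $1\le\ell\le N$ be an integer, and put $K=N/\ell$. In $O(NK^{O(1)})$ time we can construct $O(\log(K+1))$ linear orders of each $Y_i$ with the following property.

For every trapezoid $\tau$, and for all but at most $\sqrt K$ indices $i$, one of the orders of $Y_i$ can be cut into $O(1)$ intervals, each of which lies inside $\tau$, lies outside $\tau$, or has at most $\ell$ points. Indices with $|Y_i|\le\ell$ are never exceptional. Given $\tau$, the intervals and their types can be found in $O(q+K^{O(1)})$ time.

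*Proof.* Any order works when $|Y_i|\le\ell$, so we ignore such indices. For the others, put $g_i=|Y_i|/\ell$. Then $g_i>1$ and $\sum_ig_i\le K$. Let $Y=\bigcup_iY_i$.

*Step 1: a small test family.* View the polynomials in (T2) as points of $\mathbb R^4$, scaled into $[-1,1]^4$. Each $p\in Y$ defines the hyperplane of polynomials that vanish at $p$. Apply Fact D(1), so that each simplex is crossed by at most $\ell$ of these hyperplanes.

A polynomial $h$ lies in the relative interior of a face of some simplex. It is thus a positive combination of the at most five vertices of that face. Suppose that each of these vertex polynomials has constant sign ($+$, $0$, or $-$) on a set $W\subseteq Y$. If both $+$ and $-$ occur, then the hyperplane of every point of $W$ crosses the simplex, so $|W|\le\ell$. Otherwise $h$ has constant sign on $W$.

The sign of a vertex polynomial on $Y$ is determined by two circles that avoid $Y$. One separates the points where it is positive from the rest, and the other does so for the points where it is negative. Each choice of six faces thus gives a *bundle* of at most 60 circles. There are $O(K^{O(1)})$ bundles.

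Call $W$ *simple* for a bundle if $|W|\le\ell$ or no circle of the bundle separates two points of $W$. By (T2), every trapezoid $\tau$ has a bundle whose simple sets lie inside $\tau$, lie outside $\tau$, or have at most $\ell$ points. The *cost* of an order for a bundle is the least number of simple intervals into which the order can be cut. A greedy scan computes it.

Take $\lceil K\rceil$ copies of each bundle. Perturb all the circles into general position without changing how they divide $Y$. Copies of one bundle always have the same cost.

*Step 2: an order that is good on average.* Fix $i$ and a collection of $\nu\ge K$ bundles. Suppose that their $\mu=\Theta(\nu)$ circles have $\chi$ crossings in the box of $Y_i$. We construct an order of $Y_i$ whose total cost over the collection is

$$O\big(\nu+\sqrt{\chi g_i}\big).\tag{2}$$

Put $t=\min\{g_i,\ \mu\sqrt{g_i/\chi}\}$, with $t=g_i$ if $\chi=0$. Since $\chi\le\mu^2$ and $g_i\le K\le\mu$, we have $1\le t\le\mu$. Fact D(2) divides the box into $O(g_i)$ cells. Assign each point of $Y_i$ to one cell whose closure contains it.

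Call two cells adjacent if they share a boundary arc. Traversing a spanning tree of the adjacency graph gives a walk of $O(g_i)$ steps that visits every cell. List the cells in order of first visit, and list the points of $Y_i$ cell by cell.

A circle *disturbs* a step of the walk if it crosses one of the two cells or contains the arc through which the step passes. Each step is disturbed by at most $2\mu/t+1$ circles. For a given bundle, we cut the order in two ways:

- between consecutive cells of the list, whenever a circle of the bundle disturbs some step between their first visits;
- after every $\ell$ points inside each cell that a circle of the bundle crosses.

A crossed cell is cut off from both its neighbors in the list, so its intervals have at most $\ell$ points. Every other interval lies in uncrossed cells joined by undisturbed steps, and hence on one side of every circle of the bundle. So all the intervals are simple.

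Over all the bundles, each kind of cut is made $O(g_i\mu/t)$ times. Since $g_i\mu/t=\max\{\mu,\sqrt{\chi g_i}\}$, the bound (2) follows.

*Step 3: from the average to every bundle.* Call a pair (bundle, index $i$) *resolved* if some order constructed so far for $Y_i$ has cost at most $c_0$ for the bundle. Here $c_0$ is a sufficiently large constant. Call a bundle *active* if it has more than $\sqrt K$ unresolved indices. We work in rounds until no bundle is active.

Suppose that there are $b$ active bundles. Let $\nu_i$ be the number of them that are unresolved at $i$. Because of the copies, either $\nu_i=0$ or $\nu_i\ge K$. For each $i$ with $\nu_i>0$, apply Step 2 to these bundles, and let $\chi_i$ be the corresponding number of crossings.

The boxes are disjoint, so $\sum_i\chi_i=O(b^2)$. Also $\sum_i\nu_i\ge b\sqrt K$. By Cauchy–Schwarz, the total cost is

$$O\Big(\sum_i\nu_i+\sqrt{\textstyle\sum_i\chi_i}\,\sqrt{\textstyle\sum_ig_i}\Big)=O\Big(\sum_i\nu_i+b\sqrt K\Big)=O\Big(\sum_i\nu_i\Big).$$

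For large enough $c_0$, at least half of these $\sum_i\nu_i$ pairs become resolved. Inactive bundles stay inactive, so there are $O(\log(K+1))$ rounds.

We store an order and its intervals for each resolved pair. Given $\tau$, we find its bundle by searching through the faces of the cutting. Testing one point determines the type of each interval with more than $\ell$ points. ∎

## 6 Maintaining a Cover

We first allow changes to the lists $C_a$ and deletions of points. For a node $v$ and a fixed nonempty set $Y$ of grid points in $\Gamma_v$, we describe a recursive structure $\mathcal S(v,Y)$. Deleted points are only marked, and $Y^\circ$ denotes the unmarked points of $Y$. The structure answers the following query:

> Given a trapezoid $\tau$, return an $O(1)$-cover for $(v,Y^\circ\cap\tau)$.

### 6.1 Data Structures

Let $N=|Y|$ and $Y_u=Y\cap\Gamma_u$. For a descendant $u$ of $v$, let $A(u)$ be the union of the lists $C_a$ on the path from $v$ to the parent of $u$. In particular, $A(v)=\emptyset$.

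If $N\le m^2$, call every descendant $u$ with $Y_u\ne\emptyset$ *heavy*. Otherwise, call $u$ heavy if $|Y_u|>N/m$. A *frontier* node is a non-heavy child $u$ of a heavy node with $Y_u\ne\emptyset$. There are $O(m^2)$ heavy nodes and $O(rm)$ frontier nodes, and the frontier boxes are disjoint. When $N\le m^2$ there is no frontier, and the recursion stops.

**Canonical subsets.** Suppose that $N>m^2$, and put $\ell_0=\lceil N/m^2\rceil$. Apply Lemma 6 to the sets $Y_u$ of the frontier nodes, for each $\ell=\ell_0,2\ell_0,4\ell_0,\dots$ up to the first value that is at least $N/m$. In every application $K\le m^2$. Each frontier node receives $O(\log^2n)$ orders.

Cut each order into at most $m$ *blocks* of $\ell_0$ consecutive points; the last block may be shorter. Build an $r$-ary tree over the blocks, which has height $O(1)$. A *canonical subset* is the set of points below a run of consecutive siblings in this tree, or below its root. Every run of consecutive blocks is then a union of $O(1)$ canonical subsets.

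Let $\mathcal Y_u$ be the family of canonical subsets of all the orders of $Y_u$. It has at most $r^{O(1)}m$ members, each of size at most $N/m$. Each point lies in $r^{O(1)}$ of them. Together with Cauchy–Schwarz, this gives

$$\sum_{Y'\in\mathcal Y_u}|Y'|\le r^{O(1)}|Y_u|\qquad\text{and}\qquad\sum_{Y'\in\mathcal Y_u}\sqrt{|Y'|}\le r^{O(1)}\sqrt N.\tag{3}$$

**Substructures and tables.** For each frontier node $u$ and each $Y'\in\mathcal Y_u$, we build $\mathcal S(u,Y')$. For each $\sigma\in\mathcal T(A(u))$, we query $\mathcal S(u,Y')$ with $\sigma$ and store the answer in a *table*. The table of $\mathcal S(v,Y)$ has $m^{O(1)}$ entries. Sizes drop by a factor of $m$ per level, so the recursion has depth at most $1/\eta$.

A cover is stored as an immutable record. The record holds its weight, an explicit list of objects, and pointers to the nonempty covers from which it was assembled.

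### 6.2 Computing a Solution

Let $\tau$ be the query, and put $Z=Y^\circ\cap\tau$. We compute a cover for $(u,Z\cap\sigma)$ for every frontier or heavy node $u$ and every $\sigma\in\mathcal T(A(u))$.

**Frontier nodes.** Let $\ell_u$ be the smallest value of $\ell$ at which $u$ is not exceptional for $\tau$, and take the corresponding $O(1)$ intervals. Discard the intervals known to lie outside $\tau$. Round the others to block boundaries as follows.

- An interval with at most $\ell_u$ points is enlarged to whole blocks, giving at most $3\ell_u$ points.
- Any other interval lies inside $\tau$. It is contained in the union of a run of blocks inside $\tau$ and at most two further blocks.

Thus $Y_u\cap\tau$ is contained in the union of $O(1)$ *inner* canonical subsets, which lie inside $\tau$, and $O(1)$ *residual* canonical subsets, which have size at most $3\ell_u$.

Fix $\sigma\in\mathcal T(A(u))$. For an inner subset $Y'$, we take the table entry for $(u,Y',\sigma)$. For a residual subset $Y'$, we write $\tau\cap\sigma$ as a union of $O(1)$ trapezoids by (T1), and query $\mathcal S(u,Y')$ with each. The point sets of these $O(1)$ subproblems have union exactly $Z\cap\sigma\cap\Gamma_u$. Rule (U) gives the desired cover.

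**Heavy nodes.** We process these bottom-up. A leaf is solved exactly by scanning its list. At an internal node $a$, we apply Lemma 5 with $A=A(a)\cup C_a$, using empty covers for the children that contain no point of $Y$. The answer to the query is the cover at $v$ for $\sigma=\mathbb R^2$.

**Approximation factor.** Every cover at a node is assembled from covers at its children, by $O(1)$ uses of (U) and Lemma 5. This also holds across recursive calls and table entries, because frontier nodes are proper descendants of $v$. The factor therefore grows by a constant per level of the tree, and is $O(1)$ at the root.

For the same reason, the records have pointer depth $O(1)$. A cover can thus be listed in constant time per object. It also has polynomially many objects, so its weight has $O(\log n)$ bits, as Lemma 5 assumed.

**Query time.** Apart from recursive calls, a query takes $m^{O(1)}$ time. By Lemma 6, for each value $\ell$, at most $\sqrt{N/\ell}$ frontier nodes have $\ell_u=2\ell$. Hence

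$$\sum_u\sqrt{\ell_u}\ \le\ O(rm)\sqrt{\ell_0}+\sum_\ell\sqrt{N/\ell}\cdot\sqrt{2\ell}\ =\ O\big((r+\log n)\sqrt N\big).$$

Each frontier node causes $r^{O(1)}$ recursive calls, on sets of size at most $3\ell_u$. So the sum of the square roots of the set sizes, taken over all calls at one depth, grows by a factor of $r^{O(1)}$ from each depth to the next. There are therefore at most $r^{O(1/\eta)}\sqrt N=n^{O(\eta)}\sqrt N$ calls in all, and the query time is $n^{O(\eta)}\sqrt N$.

### 6.3 Updates

The orders and canonical subsets depend only on $Y$, so an update affects only the tables. Suppose that a list $C_a$ changes, or that the point at a leaf $a$ is marked. If $a$ is not a descendant of $v$, then $\mathcal S(v,Y)$ is unaffected. Otherwise we do the following.

1. If $a$ is a descendant of a frontier node $u$, recursively update $\mathcal S(u,Y')$ for all $Y'\in\mathcal Y_u$. There is at most one such $u$.
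2. Recompute the whole table of $\mathcal S(v,Y)$.

Step 2 consists of $m^{O(1)}$ queries and takes $n^{O(\eta)}\sqrt N$ time. By the second inequality in (3), the sum of the square roots of the set sizes again grows by only $r^{O(1)}$ per depth. The update time is thus $n^{O(\eta)}\sqrt N$.

By the first inequality in (3), all the substructures together have $n^{O(\eta)}N$ points. Building their orders and tables bottom-up takes $n^{O(\eta)}N$ time. We have shown:

**Lemma 7.** The structure $\mathcal S(v,Y)$ can be built in $n^{O(\eta)}|Y|$ time. It supports a query, a change to one list, or a point deletion in $n^{O(\eta)}\sqrt{|Y|}$ worst-case time.

**Combining the structures.** Consider a phase of $O(\sqrt n)$ updates. At its start, we build the lists of Lemma 4 by inserting the objects one at a time. We also build $\mathcal S(\mathrm{root},X_0)$, where $X_0$ is the current point set. This takes $n^{1+O(\eta)}$ time.

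An update to $S$ changes $r^{O(1)}$ lists, and we pass these changes to the structure one at a time. A deleted point of $X_0$ is marked. The points inserted during the phase and still present form a set $X_1$ of size $O(\sqrt n)$. After every update we build $\mathcal S(\mathrm{root},X_1)$ from scratch, query both structures with the whole plane, and take the union of the two answers. The total time per update is $n^{1/2+O(\eta)}$.

If $X$ can be covered, then by Lemma 4 neither answer fails. Their union is a cover of weight

$$O\big(f(\mathrm{root},X_0^\circ)+f(\mathrm{root},X_1)\big)=O(\mathrm{OPT}).$$

If $X$ cannot be covered, then one answer must fail, since every other answer is a valid cover.

To make the bound worst-case, we use global rebuilding [20]. Every $2\lceil\sqrt n\rceil$ updates we start a new copy from a snapshot of the input, identified by timestamps. We build the copy during the next $\lceil\sqrt n\rceil$ updates. During the following $\lceil\sqrt n\rceil$ updates it catches up at double speed, and it then replaces the old copy. Each copy receives $O(\sqrt n)$ updates and does $n^{1+O(\eta)}$ work in its lifetime, which also bounds its space. Finally, we choose $\eta$ to be a sufficiently small multiple of $\delta$.

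**Theorem 8.** Consider weighted set cover with at most $n$ points and at most $n$ disks, or at most $n$ axis-aligned squares, where the weights and the point coordinates are integers bounded by $n^{O(1)}$. For every constant $\delta>0$, there is a deterministic data structure that supports insertions and deletions of points and objects in $O(n^{1/2+\delta})$ worst-case time, with $O(n^{1+\delta})$ preprocessing time and space.

After each update, the structure either correctly states that no cover exists, or gives the weight of an $O(1)$-approximate cover. This cover can be listed in constant time per object.

## 7 A Reduction from Online Matrix–Vector Multiplication

We finish by adapting the row-and-column construction of Dallant and Iacono [12] from squares to disks. In OMv we are given a Boolean $k\times k$ matrix $Q$, and then $k$ Boolean vectors one at a time. For each vector $b$, we must output the Boolean product $Qb$ before seeing the next vector.

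Suppose that a dynamic structure maintains a number between $\mathrm{OPT}$ and $\alpha\,\mathrm{OPT}$. Insert the point $(j,3ki)$ for every pair $1\le i,j\le k$ with $Q_{ji}=1$. Also insert one disk of weight $W=\lfloor\alpha(k+2)\rfloor+1$ that contains all the points. All other disks will have weight 1.

Given $b$, insert the disk of radius $k$ centered at $(0,3ki)$ for every $i$ with $b_i=0$. This disk covers exactly the points of row $i$.

Next, for each $j$ in turn, insert the two disks of radius $\rho=10k^4$ centered at $(j-\frac12-\rho,\,0)$ and $(j+\frac12+\rho,\,0)$. They miss column $j$. Any other input point $(x,y)$ has $d:=|x-j|-\frac12\in[\frac12,k]$ and $y\le3k^2$. Thus $d^2+y^2\le10k^4\le2\rho d$, so the point lies in one of the two disks.

The disks of weight 1 now cover all the points if and only if $(Qb)_j=0$. In that case $\mathrm{OPT}\le k+2$, and otherwise $\mathrm{OPT}\ge W$. The maintained number distinguishes the two cases. We delete the two column disks before moving to the next $j$, and the row disks before moving to the next vector.

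In total there are $O(k^2)$ updates, with $n=O(k^2)$. The weights are polynomially bounded whenever $\alpha$ is.

**Theorem 9.** Let $0<\gamma\le1/2$ be a constant, and let $\alpha\le n^{O(1)}$. Suppose that an $\alpha$-approximation to the optimal weight of a disk cover, for inputs as in Theorem 8, can be maintained from an empty instance in $O(n^{1/2-\gamma})$ amortized time per update. Then OMv on $k\times k$ matrices can be solved in $O(k^{3-2\gamma})$ time.
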